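\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathrm{A}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcounter{para}[section]
\renewcommand{\thepara}{\thesection.\arabic{para}}
\newcommand{\para}{\par\medskip\noindent\refstepcounter{para}\textbf{\thepara.}\ }

\title{MODIFIED DIAGONALS AND POWER SUMS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small\noindent
\textbf{Abstract.} We give a short proof of the theorem of Moonen--Yin and Voisin, conjectured by O'Grady, on modified diagonals of double covers. It reduces the theorem to the recursion for the power sums of the roots of a quadratic equation. The proof is valid over any field and for any adequate equivalence relation, and it extends to covers of any degree.\par}

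\section{Introduction}

\para
To a smooth projective variety $X$ with a base point $a$, Gross and Schoen \cite{GS} attach a cycle $\Gamma^n(X,a)$ on $X^n$, the $n$th modified diagonal. They show that $\Gamma^3(X,a)$ is zero in the Chow group with $\Q$-coefficients when $X$ is a hyperelliptic curve and $a$ is a Weierstrass point. O'Grady \cite{OG} conjectured that this is a general feature of double covers $f\colon X\to Y$: if $a$ is a ramification point, then
\[
\Gamma^n\bigl(Y,f(a)\bigr)=0 \quad\Longrightarrow\quad \Gamma^{2n-1}(X,a)=0 .
\]
He settled the cases $n=2$ and $n=3$.

The conjecture was proved independently by Moonen and Yin (\cite{MY}, Theorem~5.1) and by Voisin (\cite{Vo}, Theorem~1.3). Moonen and Yin allow any adequate equivalence relation $\sim$, and only ask that $a\sim\sigma(a)$, where $\sigma$ is the covering involution. They twist the small diagonal by $\sigma$ in all possible ways, produce relations between the resulting cycles by an induction with correspondences from $X^m$ to $X^{m+1}$, and solve a Vandermonde system. Voisin's proof is shorter. She first shows that the hypothesis implies the vanishing of an auxiliary cycle on $Y^{n+1}$. She then splits the diagonal of $X$ into an invariant and an anti-invariant part and expands a product of $2n-1$ factors. An identity of cycles on $X^3$ disposes of all terms but one, and a parity argument deals with the last. Both proofs use the stability result that $\Gamma^n=0$ implies $\Gamma^{n+1}=0$ (\cite{OG}, Proposition~2.4).

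\para
In this note we prove the theorem, in the generality of \cite{MY}, by looking at the powers of a single class. In Section~\ref{Crit} we observe that $\Gamma^n(X,a)$ vanishes exactly when $\int_X z^n=0$ for every class $z$ on a product $X\times T$ that restricts to zero on $\{a\}\times T$. On a double cover, such a class satisfies a quadratic equation whose coefficients, the trace and the norm of $z$, are classes of the same kind on $Y\times T$. The trace of $z^{2n-1}$ is a polynomial in these two coefficients in which each monomial has at least $n$ factors, and the theorem follows. This is carried out in Section~\ref{Double}. No earlier result about modified diagonals is needed, not even stability, and the only geometric property of the cover that enters is the formula $f^*f_*=1+\sigma^*$.

Section~\ref{Higher} is a complement. There the same argument yields Voisin's bound $d(n-1)+1$ for covers of degree $d$, for any adequate equivalence relation.

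\para
Several of the ingredients have precedents. Formula \eqref{univ} below is Lemma~2.1 of \cite{Vo}, and the count that two factors on $X$ are worth one on $Y$ also underlies Voisin's proof. Letting $\Gamma^n$ act as a correspondence on a product of classes is done in \cite{MY}, 3.5 and~3.6; the link between modified diagonals and the coalgebra structure of the motive is studied by Vial \cite{Vi}. Our criterion shows the theorem to be an analogue of the inequality of Berstein and Edmonds \cite{BE} between the rational cup-lengths of a manifold and of a branched cover of it. In that setting, the fact that the transfer behaves like a sum of $d$ ring homomorphisms has been developed by Buchstaber and Rees \cite{BR} and applied to cup-lengths by Gugnin \cite{Gu}. What we add is the remark that, once the parameter variety $T$ is allowed, this kind of argument applies to modified diagonals and replaces the computations with cycles.

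\section{Definition and a criterion for vanishing}\label{Crit}

\noindent
We fix a field $k$ and an adequate equivalence relation $\sim$. For a smooth projective $k$-variety $X$ we put $\A(X)=\bigl(\CH(X)\otimes\Q\bigr)/{\sim}$. These are commutative $\Q$-algebras, with pull-backs and push-forwards that satisfy the projection formula.

\para
\emph{Definition.} --- Let $X$ be a connected smooth projective $k$-variety, let $a\in X(k)$, and let $n\geq 1$. For $J\subset\{1,\ldots,n\}$, denote by $\delta_J\colon X\to X^n$ the morphism whose $i$th component is the identity for $i\in J$ and the constant map with value $a$ for $i\notin J$. The modified diagonal is
\[
\Gamma^n(X,a)=\sum_{J\subset\{1,\ldots,n\}}(-1)^{n-|J|}\,\delta_{J,*}[X]\ \in\ \A(X^n).
\]
This is Definition~2.4 of \cite{MY}, written out. The term with $J=\emptyset$ is zero if $\dim(X)>0$.

\para\label{Notation}
Let $T$ be another smooth projective $k$-variety, which we treat as a space of parameters. For a morphism $g$ we abbreviate $(g\times\id_T)^*$ and $(g\times\id_T)_*$ to $g^*$ and $g_*$, and we regard classes on $X$ as classes on $X\times T$ by pull-back. We write $\int_X\colon \A(X\times T)\to\A(T)$ for the push-forward along the projection. The base point gives a ring homomorphism $a^*\colon\A(X\times T)\to\A(T)$, and hence an ideal
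\[
I_T(X,a)=\mathrm{Ker}(a^*)\ \subset\ \A(X\times T).
\]
Since $a^*z=\int_X [a]\cdot z$, the map $a^*$ depends only on the class of $a$ in $\A(X)$.

\para\label{Criterion}
\emph{Lemma. --- The following are equivalent:}
\begin{itemize}
\item[(a)] \emph{$\Gamma^n(X,a)=0$ in $\A(X^n)$;}
\item[(b)] \emph{for every $T$, the map $\int_X$ is zero on the $n$th power of the ideal $I_T(X,a)$;}
\item[(c)] \emph{for every $T$ and every $z\in I_T(X,a)$ we have $\int_X z^n=0$.}
\end{itemize}

\begin{proof}
Let $z_1,\ldots,z_n\in I_T(X,a)$. If $i\notin J$ then $\pr_i\circ\delta_J$ factors through $a\colon\Spec(k)\to X$, so $\delta_J^*\pr_i^*z_i=0$. The projection formula therefore gives
\[
\int_{X^n}\Gamma^n(X,a)\cdot\prod_{i=1}^n\pr_i^*z_i
=\sum_J(-1)^{n-|J|}\int_X\prod_{i=1}^n\delta_J^*\pr_i^*z_i
=\int_X z_1\cdots z_n .
\]
Thus (a) implies (b).

For the converse take $T=X^n$, and write $(x;x_1,\ldots,x_n)$ for the points of $X\times T$. The classes $u_i=[x_i=x]-[x_i=a]$ lie in $I_T(X,a)$. For each $J$, the subvarieties $\{x_i=x\}$ with $i\in J$ and $\{x_i=a\}$ with $i\notin J$ meet transversally in the graph of $\delta_J$. Hence
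\begin{equation}\label{univ}
\int_X u_1\cdots u_n=\Gamma^n(X,a),
\end{equation}
and (b) implies (a).

Finally, (b) and (c) are equivalent by the polarization identity
\[
n!\cdot z_1\cdots z_n=\sum_{J\subset\{1,\ldots,n\}}(-1)^{n-|J|}\Bigl(\sum_{i\in J}z_i\Bigr)^n . \qedhere
\]
\end{proof}

\section{Double covers}\label{Double}

\noindent
By a double cover we mean a finite surjective morphism $f\colon X\to Y$ of degree $2$ between connected smooth projective $k$-varieties. Let $\sigma$ be its covering involution (the identity, if $f$ is inseparable). The correspondence $(f\times f)^*[\Delta_Y]=[X\times_Y X]$ is the sum of the diagonal and the graph of $\sigma$. So for every $T$ we have the usual formula
\begin{equation}\label{transfer}
f^*f_*=1+\sigma^*\qquad\text{on }\A(X\times T).
\end{equation}

\para\label{Main}
\emph{Theorem} (Moonen--Yin, Voisin). --- \emph{Consider a double cover $f\colon X\to Y$ with involution $\sigma$, a point $a\in X(k)$ with $a\sim\sigma(a)$, and its image $b=f(a)$. Then the vanishing of $\Gamma^n(Y,b)$ in $\A(Y^n)$ implies the vanishing of $\Gamma^{2n-1}(X,a)$ in $\A(X^{2n-1})$.}

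\begin{proof}
Fix $T$ and $z\in I_T(X,a)$. By Lemma~\ref{Criterion} it suffices to show that $\int_X z^{2n-1}=0$. Write $I=I_T(Y,b)$ and $\bar z=\sigma^*z$, and put
\[
t_m=f_*(z^m)\quad(m\geq0),\qquad \nu=\tfrac12\, f_*(z\bar z).
\]
By \eqref{transfer} we have $f^*t_1=z+\bar z$ and $f^*\nu=z\bar z$. The assumption $a\sim\sigma(a)$ gives $a^*\bar z=a^*z=0$. As $b^*=a^*f^*$, it follows that $t_1$ and $\nu$ lie in $I$.

Multiply the equation $z^2=(z+\bar z)z-z\bar z$ by $z^m$ and apply $f_*$. The projection formula gives
\[
t_{m+2}=t_1\,t_{m+1}-\nu\,t_m .
\]
Starting from $t_0\in I^0=\A(Y\times T)$ and $t_1\in I$, we get $t_m\in I^{\lceil m/2\rceil}$ for all $m$. In particular $t_{2n-1}\in I^n$. Since $\Gamma^n(Y,b)=0$, Lemma~\ref{Criterion} for $Y$ shows that
\[
\int_X z^{2n-1}=\int_Y t_{2n-1}=0 . \qedhere
\]
\end{proof}

\section{Covers of higher degree}\label{Higher}

\noindent
The next theorem is due to Voisin in two cases: for rational equivalence when $f$ is totally ramified at $a$, and for algebraic equivalence (\cite{Vo}, Theorem~1.3(ii) and~(iii)). For $d=2$ it is Theorem~\ref{Main}, because then $f^*[b]=[a]+[\sigma(a)]$.

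\para\label{General}
\emph{Theorem. --- Let $f\colon X\to Y$ be a finite surjective morphism of degree $d$ between connected smooth projective $k$-varieties. Let $a\in X(k)$ and $b=f(a)$, and assume that $f^*[b]\sim d\cdot[a]$. If $\Gamma^n(Y,b)\sim0$, then $\Gamma^{d(n-1)+1}(X,a)\sim0$.}

\para
The recursion of the previous section is now replaced by Newton's identities. For $m\geq1$ let $P_m\in\Q[y_1,\ldots,y_d]$ be the polynomial that expresses the $m$th power sum of $d$ variables in terms of the first $d$ power sums. It is homogeneous of weight $m$ if $y_j$ is given weight $j$. Each of its monomials therefore has at least $m/d$ factors.

\para\label{Newton}
\emph{Lemma. --- With $f$ as in the theorem, let $z\in\A(X\times T)$ and put $t_m=f_*(z^m)$. Then $t_m=P_m(t_1,\ldots,t_d)$ for all $m\geq 1$.}

\begin{proof}
Let $q\colon W\to Y$ be the normalization of $Y$ in a normal closure of $k(X)/k(Y)$. The $k(Y)$-embeddings $k(X)\to k(W)$ give $Y$-morphisms $W\to X$. List them as $g_1,\ldots,g_d$, repeating each as often as the inseparable degree of $f$. As $X$ and $Y$ are smooth, $f$ is flat. So the cycle $[X\times_Y W]$ can be computed over the generic point of $W$, and it is the sum of the graphs of the $g_i$.

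Since $W$ may be singular, we work on $M=Y\times X^d$, with its projections $p\colon M\to Y$ and $p_i\colon M\to X$, and with the class $\omega=(q,g_1,\ldots,g_d)_*[W]$. We claim that
\begin{equation}\label{split}
\omega\cdot p^*(f_*w)=\omega\cdot\sum_{i=1}^d p_i^*w\qquad\text{for all }w\in\A(X\times T).
\end{equation}
To see this, let $F=f\times\id\colon X\times X^d\to M$, let $r\colon X\times X^d\to X$ be the first projection, and let $s_i=(p_i,p_1,\ldots,p_d)\colon M\to X\times X^d$. In a cartesian square, flat pull-back commutes with proper push-forward (\cite{Fu}, Proposition~1.7). This gives $p^*f_*=F_*r^*$ and, by our description of $[X\times_YW]$, also $F^*\omega=\sum_i s_{i,*}\omega$. As $r\circ s_i=p_i$, we find
\[
\omega\cdot p^*(f_*w)=F_*\bigl(F^*\omega\cdot r^*w\bigr)=\sum_{i=1}^d (F\circ s_i)_*\bigl(\omega\cdot p_i^*w\bigr).
\]
Now $p_i=p_i\circ F\circ s_i$, and $(F\circ s_i)_*\omega=\omega$ because $f\circ g_i=q$. By the projection formula the $i$th term equals $\omega\cdot p_i^*w$, which proves \eqref{split}.

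Take $w=z^j$ in \eqref{split}. Modulo the annihilator of $\omega$ in $\A(M\times T)$, the class $p^*t_j$ is then the $j$th power sum of $p_1^*z,\ldots,p_d^*z$. Hence $\omega\cdot p^*\bigl(t_m-P_m(t_1,\ldots,t_d)\bigr)=0$. It remains to apply $p_*$ and to note that $p_*\omega=\deg(q)\cdot[Y]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{General}]
Let $N=d(n-1)+1$ and $z\in I_T(X,a)$. For $j\geq1$ the class $t_j=f_*(z^j)$ lies in $I_T(Y,b)$, because
\[
b^*t_j=\int_X f^*[b]\cdot z^j=d\cdot a^*(z^j)=0 .
\]
Every monomial of $P_N$ has at least $n$ factors, so $t_N\in I_T(Y,b)^n$ by Lemma~\ref{Newton}. Lemma~\ref{Criterion} for $Y$ gives $\int_Xz^N=\int_Yt_N=0$, and the same lemma for $X$ gives $\Gamma^N(X,a)=0$.
\end{proof}

\end{document}
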